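# Round Complexity of Stable States in Minority Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A coloring is a stable state of the minority process if every node has a color that is least frequent in its neighborhood. With two colors, this is a locally optimal cut. We study how many communication rounds a network of $n$ nodes needs to find such a state. We first give a randomized algorithm with $O(\Delta\log^3 n)$ rounds for graphs of maximum degree $\Delta$. We then show that $O(\sqrt n)$ rounds suffice on every graph, for any constant error probability. This is optimal, and it is the first sublinear bound for general graphs. Finally, we construct graphs that require $\Omega(\Delta\log(n/\Delta^2))$ rounds, even for quantum algorithms. For large constant degree, this raises the randomized lower bound from $\Omega(\log\log n)$ to $\Omega(\log n)$, and settles the randomized and quantum complexity as $\log^{\Theta(1)}n$.

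## 1 Introduction

A bakery that closes once a week would like to pick a day on which few nearby bakeries are closed. When it moves its closing day, its neighbors may want to move theirs, and the changes can travel across the whole town.

This is a *minority process*: the nodes of a graph repeatedly switch to a color that is least frequent among their neighbors. Each switch reduces the number of monochromatic edges, so if nodes act one at a time, they reach a stable state within $O(n^2)$ steps. Papp and Wattenhofer [12] showed that $\Omega(n^{2-\epsilon})$ steps can be necessary, even if the nodes act concurrently and in the best possible order.

It is natural to ask how much of this delay comes from the switching rule, and how much is inherent in the stable states. Suppose that the nodes may exchange messages with their neighbors and follow any protocol. How soon can they be in a stable state? Collecting the whole graph takes $O(n)$ rounds, and for general graphs nothing better was known.

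With two colors, this is the *locally optimal cut* problem. Balliu et al. [1] recently gave the first nontrivial algorithm for it. Among the questions they left open are a polynomial gap for unbounded degrees, an exponential gap for randomized algorithms on bounded degrees, and the absence of any quantum lower bound on bounded degrees. We resolve these three questions.

| Setting | Previous bound | This paper |
|---|---|---|
| All graphs, constant error | $O(n)$ and $\Omega(\sqrt n)$ [1] | $\Theta(\sqrt n)$ |
| Degree $\Delta$, randomized | $O(\Delta^2\log^6 n)$ [1] | $O(\Delta\log^3 n)$ |
| Degree $\Delta$, deterministic | $\tilde O(\Delta^2\log^8 n)$ [1] | $\tilde O(\Delta\log^4 n)$ |
| Degree $\Delta$, randomized | $\Omega(\Delta+\log\log n)$ [1, 2] | $\Omega(\Delta\log(n/\Delta^2))$ |
| Degree $\Delta$, quantum | $\Omega(\Delta)$ [1] | $\Omega(\Delta\log(n/\Delta^2))$ |

Here $\tilde O$ hides powers of $\log\log n$. The algorithms work for any number of colors. The last two rows are for two colors and $\Delta_0\le\Delta\le\sqrt n/\Delta_0$, where $\Delta_0$ is a large constant. We do not determine the exact power of the logarithm: for constant degree $\Delta\ge\Delta_0$, the randomized complexity remains between $\log n$ and $\log^3 n$.

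We begin in Section 4 with the $O(\Delta\log^3 n)$ algorithm, which has a short analysis. The same algorithm cuts a $\frac12-\gamma$ fraction of the edges at every node in $O(\gamma^{-1}\log^3 n)$ rounds, regardless of the degrees. Section 5 presents the deterministic algorithm and the optimal algorithm for general graphs. Section 6 proves the lower bound. Its main ingredient is a bounded-degree graph in which local stability alone forces a linear number of designated nodes to have the same color.

## 2 Related work

Almost quadratic lower bounds on stabilization time are known for majority processes under synchronous and adversarial schedules [5], and for minority processes under all schedules [12]. The proportional variant, where a node only switches if it gains a fixed fraction of its degree, is analyzed in [13]. These results concern a fixed switching rule and a given initial coloring.

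For arbitrary protocols, the work of [2] shows that locally optimal cuts need $\Omega(\log n)$ deterministic and $\Omega(\log\log n)$ randomized rounds on bounded degrees. Chang and Dolatabadi [3] study a relaxation, and cut a $\frac14-\gamma$ fraction of the edges at every node in polylogarithmic time, independently of the degrees. Corollary 2 raises this constant to $\frac12$, which cliques show to be the limit.

The closest work is [1], and we use several of its ideas. Its algorithm recolors whole sets of nodes inside random clusters, demands a larger gain per node in each phase, and controls the effects by growing balls. Charging a price per recolored node is also the finite form of Ekeland's variational principle [4]. The new ingredients in our algorithms are a global quantity that halves in expectation in every phase, a bound on the reach of a recoloring that is independent of the degrees, and an ordering of the nodes by the volume around them.

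The lower bound of [1] uses the fact that nodes with the same odd set of neighbors must agree, together with a parity argument along a chain of layers. We use both ideas. However, at most $\Delta$ nodes can share a neighbor, so this fact only creates small unanimous sets. Our consensus gadget removes this limit.

## 3 Definitions and background

### 3.1 Models

We consider the following models:

**A. Deterministic LOCAL** [8]**:** Nodes have distinct identifiers of $O(\log n)$ bits. They know $n$ and the parameters of the algorithm. In each round, they exchange messages with their neighbors. Message size and local computation are unrestricted. In the end, each node outputs its color.

**B. Randomized LOCAL:** Nodes also have private random bits. The algorithm succeeds if the entire output is correct.

**C. Non-signaling:** A $T$-round algorithm is any assignment of output distributions to networks with the following property. If two $n$-node networks agree on the radius-$T$ neighborhood of a node set, then the joint output of this set has the same distribution in both.

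Model C contains models A and B, as well as quantum algorithms with shared entanglement [6]. Our algorithms use models A and B, and our lower bound holds in model C.

### 3.2 Preliminaries

The graph $G=(V,E)$ is simple and connected, with $n\ge4$ nodes and maximum degree at most $\Delta$. Distances, including the diameters of node sets, are always measured in $G$. We write $B(v,r)$ for the set of nodes within distance $r$ of $v$.

There are $k\ge2$ colors. A *conflict* is a monochromatic edge, and $H(x)$ is the number of conflicts in a coloring $x$. A coloring is *stable* if no node can decrease $H$ by changing its own color.

We treat exact and approximate stability together. For a parameter $\kappa\ge1$, give each node the weight
$$\mu(v)=\max\{1,\deg(v)/\kappa\},$$
and let $\mu(A)$ be the total weight of a set $A$. Then $\deg(v)\le\kappa\mu(v)$ and $\mu(V)<n^2$. A coloring is *$\kappa$-stable* if no node $v$ can decrease $H$ by $\mu(v)$ or more by changing its own color.

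For $\kappa\ge\Delta$, this is exactly stability. In general, since decreases are integers, every node $v$ has at most $(1/k+1/\kappa)\deg(v)$ conflicts in a $\kappa$-stable coloring.

### 3.3 General tools in the algorithms

**Prices.** A *move* replaces a coloring $x$ by any coloring $y$. Let $D(x,y)$ be the set of nodes that it recolors. At a *price* $\lambda\ge0$, the *profit* of the move and the *gap* of $x$ are
$$P_\lambda(x,y)=H(x)-H(y)-\lambda\,\mu(D(x,y)),\qquad \Phi_\lambda(x)=\max_y P_\lambda(x,y).$$
The gap is nonnegative, since we may take $y=x$. A move that attains the maximum is *optimal*. We use four properties.

**(P1)** If $\lambda\le\frac12$ and $\Phi_\lambda(x)<\frac12$, then $x$ is $\kappa$-stable. Indeed, a node $v$ that violates $\kappa$-stability gives a move of profit at least $\mu(v)/2\ge\frac12$.

**(P2)** For all $x$ and $z$, we have $\Phi_\lambda(z)\le\Phi_\lambda(x)-P_\lambda(x,z)$. This holds because $D(x,y)\subseteq D(x,z)\cup D(z,y)$, and hence $P_\lambda(x,z)+P_\lambda(z,y)\le P_\lambda(x,y)$ for every $y$. In particular, an optimal move leads to gap zero.

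**(P3)** If the move from $x$ to $y$ is optimal at price $\lambda+\epsilon$, then $\epsilon\,\mu(D(x,y))\le\Phi_\lambda(x)$. This holds because its profit at price $\lambda$ is $\Phi_{\lambda+\epsilon}(x)+\epsilon\,\mu(D(x,y))$.

**(P4)** Suppose every component of $G[I]$ has diameter at most $R\ge1$. Then a most profitable move among those that only recolor nodes of $I$ can be made in $O(R)$ rounds. The profit is a sum over these components, so each component can collect its neighborhood and optimize separately, breaking ties by identifiers.

**Random clusters.** We use the clustering of Miller, Peng and Xu [11], which builds on [9]. Given a nonempty set of *centers*, each center $z$ draws an independent exponential *shift* $\delta_z$ with mean $1/\beta$. Its score at a node $v$ is $\delta_z-\operatorname{dist}(z,v)$. The center with the highest score is the *winner* at $v$. The *lead* at $v$ is the difference between the two highest scores, and is infinite if there is only one center.

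**(C1)** The lead at a given node is at most $s$ with probability at most $\beta s$. To see this, condition on the identity of the winner and on all other shifts. By memorylessness, the lead exceeds $s$ with probability at least $e^{-\beta s}$.

**(C2)** Every score changes by at most 1 along an edge. Hence $\operatorname{lead}(u)\ge\operatorname{lead}(v)-2\operatorname{dist}(u,v)$. If $u$ and $v$ have different winners, then also $\operatorname{lead}(u)+\operatorname{lead}(v)\le2\operatorname{dist}(u,v)$.

**(C3)** Suppose all shifts are at most $R$, and $v$ has a center within distance $R$. Then the winning score at $v$ is at least $-R$. Thus the winner is within distance $2R$, and $v$ can decide in $O(R+s)$ rounds whether its lead exceeds $s$.

## 4 Algorithm for bounded degrees

A single optimal move would solve the problem, but finding it requires global knowledge. Instead, we approximate it inside clusters and repeat. Raising the price slightly before each repetition ensures that the optimal move is small whenever the gap is small, so little of it is lost at the cluster boundaries.

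Let
$$t=\lceil5\log_2 n\rceil,\qquad \epsilon=\frac1{2t},\qquad \beta=\frac{\epsilon}{2\kappa}.$$
We start from any coloring $x_0$, and run phases $i=1,\dots,t$. In phase $i$, all nodes are centers and draw fresh shifts. Let $I$ be the set of nodes with lead larger than 1. We obtain $x_i$ from $x_{i-1}$ by a most profitable move at price $i\epsilon$ among those that only recolor nodes of $I$.

To analyze phase $i$, condition on $x_{i-1}$. Fix an optimal move from $x_{i-1}$ to some $y$ at price $i\epsilon$, and let $D=D(x_{i-1},y)$. This set does not depend on the new shifts.

One move available to the algorithm gives the colors of $y$ to $D\cap I$ only. Compared to $y$, this pays no larger price, and has at most $\sum_{v\in D\setminus I}\deg(v)\le\kappa\mu(D\setminus I)$ additional conflicts. Therefore
$$P_{i\epsilon}(x_{i-1},x_i)\ge\Phi_{i\epsilon}(x_{i-1})-\kappa\mu(D\setminus I),$$
and (P2) gives $\Phi_{i\epsilon}(x_i)\le\kappa\mu(D\setminus I)$. Using (C1) and then (P3), we get
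$$\mathbb E\big[\Phi_{i\epsilon}(x_i)\mid x_{i-1}\big]\le\kappa\beta\,\mu(D)\le\frac{\kappa\beta}{\epsilon}\,\Phi_{(i-1)\epsilon}(x_{i-1})=\frac12\,\Phi_{(i-1)\epsilon}(x_{i-1}).$$

Since $\Phi_0(x_0)\le n^2$, it follows that $\mathbb E[\Phi_{1/2}(x_t)]\le n^{-3}$. By Markov's inequality and (P1), the coloring $x_t$ is $\kappa$-stable except with probability $2n^{-3}$.

It remains to count the rounds. Except with probability $tn^{-3}$, all shifts in all phases are at most $R=4\ln n/\beta=O(\kappa\log^2 n)$. Adjacent nodes of $I$ have the same winner by (C2), so the components of $G[I]$ then have diameter $O(R)$. By (C3) and (P4), a phase takes $O(R)$ rounds. We allot this many rounds to each phase, and count a larger shift as a failure. The total failure probability is at most $(t+2)n^{-3}\le1/n$.

**Theorem 1.** *For every $\kappa\ge1$, a $\kappa$-stable coloring can be found in $O(\kappa\log^3 n)$ rounds in model B, with probability at least $1-1/n$.*

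The choices $\kappa=\Delta$ and $\kappa=1/\gamma$ give the following.

**Corollary 2.** *With probability at least $1-1/n$, a stable coloring can be found in $O(\Delta\log^3 n)$ rounds. For $0<\gamma\le1$, a coloring in which every node $v$ has at most $(1/k+\gamma)\deg(v)$ conflicts can be found in $O(\gamma^{-1}\log^3 n)$ rounds.*

## 5 Algorithm for general graphs

For exact stability with large degrees, we need a different approach. We build up the graph in batches, and keep the gap at exactly zero. We first show that the repair after a batch cannot travel far, and then choose the batches.

**Inserting a batch.** Suppose that a set $U$ of nodes is already *present*, and that its coloring has gap zero in $G[U]$ at price $\lambda$. Only conflicts between present nodes count, while weights and distances remain those of $G$. Initially, $U$ is empty and $\lambda=0$.

To insert a batch $S\subseteq V\setminus U$, we color it arbitrarily, raise the price by some $\epsilon\in(0,1]$, and make an optimal move in $G[U\cup S]$. By (P2), the gap is zero again. If all nodes are inserted and the increments sum to at most $\frac12$, then the result is $\kappa$-stable by (P1).

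**Lemma 3.** *Suppose that some optimal move in this insertion recolors a node $v$ with $\operatorname{dist}(v,S)>r$, where $r\ge1$ is an integer. Then*
$$\mu(B(v,r))\ge\Big(1+\frac{\epsilon}{2\kappa}\Big)^r\qquad\text{and}\qquad |B(v,r)|>\frac{\epsilon r^2}{16}.$$

*Proof.* Let $D$ be the recolored set. For $A\subseteq D$, let $\Gamma(A)$ be the decrease in conflicts when only the nodes of $A$ take their new colors. Let $D_i=D\cap B(v,i)$, and let $e_i$ be the number of edges between $D_i$ and $D\setminus D_i$.

Fix $0\le i<r$. No node of $D_i$ is in $S$ or adjacent to $S$. Recoloring $D_i$ was therefore already possible in $G[U]$, with the same effect. Since the gap there was zero,
$$\Gamma(D_i)\le\lambda\,\mu(D_i).$$
The move is optimal, so omitting $D_i$ from it does not increase its profit:
$$\Gamma(D)-\Gamma(D\setminus D_i)\ge(\lambda+\epsilon)\,\mu(D_i).$$
Finally, an edge contributes to $\Gamma(D)-\Gamma(D\setminus D_i)-\Gamma(D_i)$ only if it joins $D_i$ to $D\setminus D_i$, and then it contributes at most 2. Together, these facts give
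$$\epsilon\,\mu(D_i)\le2e_i.\tag{1}$$

Each edge counted by $e_i$ has an endpoint in $D_{i+1}\setminus D_i$, so $e_i\le\kappa\mu(D_{i+1}\setminus D_i)$. Hence $\mu(D_{i+1})\ge(1+\frac{\epsilon}{2\kappa})\mu(D_i)$. As $\mu(D_0)\ge1$, the first claim follows.

For the second claim, let $b_i=|D_i|\ge1$ and $1\le i<r$. The edges counted by $e_i$ join nodes at distance exactly $i$ and $i+1$ from $v$. The graph is simple, so $e_i\le(b_i-b_{i-1})(b_{i+1}-b_i)$. With (1), this yields
$$b_{i+1}-b_{i-1}\ge2\sqrt{e_i}\ge\sqrt{2\epsilon b_{i-1}}\ge\sqrt{\epsilon b_{i-1}}+\epsilon/4.$$
In other words, $\sqrt{b_{i+1}}\ge\sqrt{b_{i-1}}+\sqrt\epsilon/2$. Thus $\sqrt{b_r}\ge1+\lfloor r/2\rfloor\sqrt\epsilon/2>r\sqrt\epsilon/4$. ∎

**Cost of an insertion.** Suppose Lemma 3 shows that optimal moves stay within distance $\rho\ge1$ of $S$. Suppose also that $S$ consists of clusters of diameter at most $R$, at distance more than $2\rho+1$ from each other.

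Let $I$ be the set of nodes of $U\cup S$ within distance $\rho$ of $S$. A most profitable move inside $I$ is then optimal. Each component of $G[I]$ lies within distance $\rho$ of a single cluster. By (P4), the insertion takes $O(R+\rho)$ rounds.

**Deterministic batches.** Ghaffari and Grunau [7] give a deterministic $\tilde O(\log^2 n)$-round algorithm that partitions any graph into $\chi=O(\log n)$ classes, each consisting of pairwise non-adjacent clusters of diameter $O(\log n)$. Set
$$\epsilon=\frac1{2\chi},\qquad \rho=\Big\lceil\min\big\{8\kappa\ln n/\epsilon,\ 4\sqrt{n/\epsilon}\big\}\Big\rceil.$$
Recoloring a node farther than $\rho$ from a batch would imply $\mu(V)\ge n^2$ or $|V|>n$ by Lemma 3, so it cannot happen.

We run the algorithm of [7] on the graph that joins all pairs at distance at most $2\rho+1$, and insert its classes one by one. The partition takes $\rho\cdot\tilde O(\log^2 n)$ rounds, and each of the $\chi$ insertions takes $O(\rho\log n)$ rounds.

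**Theorem 4.** *In model A, a $\kappa$-stable coloring can be found in $\tilde O(\kappa\log^4 n)$ rounds, and a stable coloring in $\tilde O(\min\{\Delta\log^4 n,\ \sqrt n\log^{5/2}n\})$ rounds.*

**Levels.** We now take $\kappa=n$ and remove the logarithmic factors from the last bound. The idea is that a repair can only travel far through a region with many nodes, and there are few disjoint regions of this kind. Where balls contain about $n/4^j$ nodes, repairs travel about $\sqrt n/2^j$ hops, while clustering only costs a factor polynomial in $j$.

Let $c$ be a large integer constant, $J=\lceil\log_4 n\rceil$, and
$$r_j=\big\lceil8c\,(j+1)^2\,2^{-j}\sqrt n\,\big\rceil\qquad(0\le j\le J).$$
The *level* of $v$ is the smallest $j\ge1$ with $|B(v,r_j)|\ge n/4^j$. Every node has level at most $J$, and can find its level in $O(\sqrt n)$ rounds.

We insert the levels in the order $J,J-1,\dots,1$. Level $j$ is inserted in $cj$ batches, each with increment $\epsilon_j=1/(4cj^3)$. The final price is at most $\sum_j1/(4j^2)<\frac12$.

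While level $j$ is being inserted, every present node $v$ has level at least $j$. Hence
$$|B(v,r_{j-1})|\le\frac n{4^{j-1}}\le\frac{\epsilon_j\,r_{j-1}^2}{16},$$
where the first inequality is trivial for $j=1$. By Lemma 3, optimal moves stay within distance $\rho_j=\max\{r_{j-1},r_j\}$ of the batch.

**Batches within a level.** For level $j$, each node of $G$ becomes a center independently with probability $\min\{1,cj4^j/n\}$. With these centers, we run $cj$ independent clusterings with $\beta=1/(14\rho_j)$.

The $i$-th batch consists of the level-$j$ nodes that are not yet present and have lead larger than $3\rho_j$ in the $i$-th clustering. We group them into clusters by their winner. By (C2), different clusters are at distance more than $3\rho_j\ge2\rho_j+1$.

For the analysis only, fix a maximal set $Q_j$ of level-$j$ nodes with pairwise distances larger than $2r_j$. Their balls of radius $r_j$ are disjoint, so $|Q_j|\le4^j$. Every level-$j$ node is within distance $2r_j$ of $Q_j$. Consider three events:

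1. Every node of $Q_j$ has a center within distance $r_j$. This fails with probability at most $4^je^{-cj}$.
2. All shifts are at most $14cj\rho_j$. The expected number of shifts is at most $(cj)^24^j$, so this fails with probability at most $(cj)^24^je^{-cj}$.
3. Every node of $Q_j$ has lead larger than $7\rho_j$ in some clustering. Given any nonempty set of centers, this fails with probability at most $4^j2^{-cj}$, by (C1).

Summed over all levels, the failure probability is $O\big(\sum_{j\ge1}4^j2^{-cj}\big)=O(2^{-c})$.

**Running time.** Assume that all these events hold. By event 3 and (C2), every level-$j$ node has lead larger than $7\rho_j-4r_j\ge3\rho_j$ in some clustering. Thus every node is inserted, and the final coloring is stable.

By events 1 and 2, property (C3) applies to every level-$j$ node with $R=14cj\rho_j$. Each batch is therefore found and inserted in $O(cj\rho_j)$ rounds, which is the time we allot to it. The total is
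$$\sum_{j=1}^J O\big((cj)^2\rho_j\big)=O\Big(c^3\sqrt n\,\sum_{j\ge1}j^42^{-j}\Big)=O(c^3\sqrt n).$$

**Theorem 5.** *For every constant $\delta>0$, a stable coloring of any graph can be found in $O(\sqrt n)$ rounds in model B, with probability at least $1-\delta$.*

## 6 Construction for the lower bound

From now on there are two colors. The plan is to pass a color along a long chain of layers, where each node has more neighbors in the preceding layer than elsewhere. The two ends must then know the parity of the length of the chain.

The layers of such a chain shrink, so the chain must start from a large set of nodes with a common color. There is no initial coloring that could provide this set, so the graph itself has to enforce it. This section describes the gadgets, and Appendix A gives the detailed analysis of the main one. Throughout, let $g=4\cdot10^6$ and $\Delta_0=10g$. We make no attempt to optimize these constants.

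**Groups.** If several nodes have the same neighbors, and the number of these neighbors is odd, then the nodes have the same color in every stable state. Indeed, they all see the same unique minority color. We call such a set a *group*.

**Offset gadget.** Given two nodes $u$ and $u'$, add a new complete bipartite graph with sides $F$ and $F'$ of size $g/2$. Connect $u$ to all of $F$, and $u'$ to all of $F'$.

Since $g/2+1$ is odd, both $F$ and $F'$ are groups. Each forms the majority of the neighborhood of the other, so they have opposite colors in every stable state. Thus one of $u,u'$ receives $g/2$ black neighbors, and the other receives $g/2$ white neighbors. We will not need to know which is which.

**Consensus gadget.** Take layers $Y_0,\dots,Y_L$ with $L\ge1$ and $|Y_i|=8^ig$. Connect $Y_i$ to $Y_{i+1}$ so that each node of $Y_i$ has $8g$ neighbors in $Y_{i+1}$, and each node of $Y_{i+1}$ has $g$ neighbors in $Y_i$. We require the second largest singular value of each of these biadjacency matrices to be at most $4\sqrt g$.

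Such graphs exist by the theorem of Marcus, Spielman and Srivastava [10]. For all $a,b\ge3$, it gives an infinite sequence of graphs that starts with $K_{a,b}$, where each graph is a 2-lift of the previous one and has second singular value at most $\sqrt{a-1}+\sqrt{b-1}$. A 2-lift doubles both sides and preserves the degrees, so we use the graph obtained from $K_{g,8g}$ after $3i$ lifts.

Add one more node adjacent to all of $Y_0$. Since $Y_0$ is completely joined to $Y_1$, this makes $Y_0$ a group. In every other layer, split the nodes into pairs, and attach an offset gadget to each pair. The nodes of $Y_L$ are the *outputs*, and each of them may have one neighbor outside the gadget.

Intuitively, the offsets keep a layer evenly split unless it is pulled strongly in one direction. A unanimous layer pulls strongly enough to convert the next larger layer, and a noticeably unbalanced layer converts the next smaller one. Together, these effects leave no place where the unanimity of $Y_0$ can end.

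The gadget has maximum degree at most $\Delta_0$, and at most $g|Y_L|$ nodes. Choosing the smallest $L\ge1$ with $|Y_L|\ge N$ gives the size bound below. The agreement of the outputs is proved in Appendix A.

**Lemma 6.** *For every $N\ge g$, there is a gadget with at most $\Delta_0N$ nodes, maximum degree at most $\Delta_0$, and $N$ outputs, such that the following holds. In every graph that contains the gadget, with external edges only at outputs and at most one per output, all outputs have the same color in every stable state.*

**Relay chain.** This is a wide version of the chain of relays in [12]. Let $\Delta\ge\Delta_0$ and $q=\lfloor\Delta/2\rfloor$. Starting from some $n_1\ge q$, define $n_{i+1}=\lfloor(1-2/q)n_i\rfloor$, and stop at the first index $\ell$ with $n_\ell<q$.

The chain has layers $Z_1,\dots,Z_\ell$ with $|Z_i|=n_i$. Each node of $Z_1$ is connected to $q$ outputs of a consensus gadget, with no output used twice. Each node of $Z_{i+1}$ is connected to $q$ distinct nodes of $Z_i$, assigned in round-robin order. A node of $Z_i$ then has at most $q-2$ neighbors in $Z_{i+1}$.

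Even if a node of the chain receives one additional edge, its $q$ predecessors form a strict majority of its neighbors. By Lemma 6 and induction, the layers are monochromatic with alternating colors in every stable state.

The chain has at most $qn_1/2$ nodes. For $i<\ell$ we have $n_i\ge q$, so $n_{i+1}\ge(1-3/q)n_i$. Hence $Z_\ell$ is nonempty, and
$$\ell\ge\frac q4\ln\frac{n_1}{q}.$$

**Combining the gadgets.** Let $\Delta_0\le\Delta\le\sqrt n/\Delta_0$. Choose $n_1=\lfloor n/(2\Delta_0q)\rfloor$, and use a consensus gadget with $N=qn_1$ outputs. The gadget and the chain have at most $n$ nodes together. Moreover,
$$\frac{n_1}q\ge\frac n{\Delta_0\Delta^2}\ge\sqrt{\frac n{\Delta^2}},\qquad\text{so}\qquad \ell\ge\frac q8\ln\frac n{\Delta^2}.$$

Let $s=\lfloor\ell/2\rfloor$. We define two networks on the same $n$ nodes, with the same identifiers. The network $G_0$ uses the whole chain. The network $G_1$ skips $Z_s$, and connects $Z_{s+1}$ directly to $Z_{s-1}$ by the same round-robin rule. In both networks, the unused nodes form a path attached to one node of $Z_{s-1}$. Both are connected and have maximum degree at most $\Delta$.

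Fix $u\in Z_1$ and $v\in Z_\ell$. The two chains have lengths of different parity. Hence $u$ and $v$ have equal colors in every stable state of one network, and different colors in every stable state of the other.

However, for $T\le s-3$, the networks agree on the radius-$T$ neighborhood of $\{u,v\}$. A $T$-round algorithm in model C therefore gives $u$ and $v$ equal colors with the same probability in both. On one of the networks, it succeeds with probability at most $\frac12$.

**Theorem 7.** *Let $\Delta_0\le\Delta\le\sqrt n/\Delta_0$. In models A–C, finding a stable 2-coloring with probability larger than $\frac12$ on all $n$-node graphs of maximum degree at most $\Delta$ requires $\Omega(\Delta\log(n/\Delta^2))$ rounds.*

Taking $\Delta=\lfloor\kappa\rfloor$ shows that the linear dependence on $\kappa$ in Theorem 1 is necessary in this range. Taking $\Delta=\lfloor\sqrt n/\Delta_0\rfloor$ recovers the $\Omega(\sqrt n)$ bound of [1]. Together with Sections 4 and 5, we obtain the following.

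**Corollary 8.** *For any constant error probability in $(0,\frac12)$, the randomized and quantum round complexity of locally optimal cut is $\Theta(\sqrt n)$. For every constant maximum degree $\Delta\ge\Delta_0$, its deterministic, randomized and quantum complexities are all $\log^{\Theta(1)}n$.*

## Appendix A: Detailed analysis of the consensus gadget

Here we complete the proof of Lemma 6. Fix a stable state, and write the colors as $x(v)\in\{-1,1\}$. For $v\in Y_i$, let $\sigma(v)=(-1)^ix(v)$. We show that $\sigma$ is constant on $Y=Y_0\cup\dots\cup Y_L$.

**Stability in terms of $\sigma$.** An edge inside $Y$ is free of conflict exactly if its endpoints have the same value of $\sigma$. The stability of $v\in Y$ therefore reads $\sigma(v)f(v)\ge0$, where
$$f(v)=\frac1g\sum_{u\in Y,\ u\sim v}\sigma(u)+\xi(v)+\zeta(v).$$
The term $\xi(v)$ comes from the offset gadget. It is $0$ on $Y_0$. In every other layer, it is $\frac12$ on exactly half of the nodes and $-\frac12$ on the rest. The term $\zeta(v)$ comes from the extra neighbor of $Y_0$ or the external neighbor of an output, and satisfies $|\zeta(v)|\le1/g$.

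**Layer averages.** Let $m_i$ be the average of $\sigma$ on $Y_i$, and set $m_{L+1}=0$. Since $Y_0$ is a group, $|m_0|=1$. For $1\le i\le L$, define the *pull* on layer $i$ as
$$h_i=8m_{i+1}+m_{i-1}.$$

On $Y_j$, the vector $\sigma-m_j$ has sum zero and norm at most $\sqrt{|Y_j|}$. We apply the singular value bound to these vectors for the layers adjacent to $Y_i$. It shows that the root mean square of $f(v)-h_i-\xi(v)$ over $v\in Y_i$ is at most
$$\frac{4\sqrt g}{g}\Big(\sqrt8+\frac1{\sqrt8}\Big)+\frac1g\le\frac{14}{\sqrt g}=0.007.$$
By Markov's inequality for the squares, all but a $0.005$ fraction of $Y_i$ satisfies $|f(v)-h_i-\xi(v)|<0.1$. Call these nodes *typical*. We obtain three rules, which also hold with all signs reversed.

**(R1)** For $1\le i\le L$, if $h_i\ge0.6$, then $m_i\ge0.99$. Indeed, every typical node then has $f(v)>0$.

**(R2)** For $1\le i\le L$, if $m_i>0.01$, then $h_i>0.4$. Otherwise, every typical node with $\xi(v)=-\frac12$ has $f(v)<0$, and these nodes form at least a $0.495$ fraction of the layer.

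**(R3)** For $0\le i<L$, if $m_{i+1}\ge0.2$, then $m_i\ge0.99$. For $i\ge1$, this follows from (R1), since $h_i\ge1.6-1$. For $i=0$, every node has $f(v)\ge8m_1-1/g>0$.

**The last layer is almost unanimous.** Call an index $i\in\{1,\dots,L\}$ *undecided* if
$$|m_{i+1}|\le0.01\qquad\text{and}\qquad|m_i|<0.99.$$
Suppose there is an undecided index, and let $i$ be the smallest one. By (R1), we have $|h_i|<0.6$, and hence
$$|m_{i-1}|<0.68.\tag{2}$$
Since $|m_0|=1$, this implies $i\ge2$. As $i-1$ is not undecided, (2) also implies $|m_i|>0.01$. By symmetry, assume $m_i>0.01$.

Rule (R2) gives $h_i>0.4$, so $m_{i-1}>0.32$. Rule (R3) then gives $m_{i-2}\ge0.99$. Consequently $h_{i-1}=8m_i+m_{i-2}\ge0.6$, and (R1) gives $m_{i-1}\ge0.99$. This contradicts (2).

Thus no index is undecided. Since $m_{L+1}=0$, we conclude that $|m_L|\ge0.99$. By symmetry, assume $m_L\ge0.99$. Then (R3) gives $m_i\ge0.99$ for every $0\le i\le L$.

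**There are no exceptional nodes.** Let $X_i=\{v\in Y_i:\sigma(v)=-1\}$ and $X=\bigcup_iX_i$. We have just shown that $|X_i|\le0.005\,|Y_i|$.

A node $v\in X$ has at least $g$ neighbors in $Y$. If $p$ of them lie in $X$, then stability gives
$$0\ge f(v)\ge\frac{g-2p}g-\frac12-\frac1g,$$
so $p\ge g/5$. Hence $X$ spans at least $0.1\,g|X|$ edges.

On the other hand, the singular value bound shows that the number of edges between $X_i$ and $X_{i+1}$ is at most
$$\frac{g\,|X_i|\,|X_{i+1}|}{|Y_i|}+4\sqrt g\,\sqrt{|X_i|\,|X_{i+1}|}.$$
Summing over $i$, the set $X$ spans at most $(0.005\,g+4\sqrt g)\,|X|=0.007\,g|X|$ edges. The two bounds force $X=\emptyset$. Therefore $\sigma$ is constant on $Y$, and all outputs have the same color. ∎
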